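\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\sV}{{\mathsf V}}
\newcommand{\su}{{\mathsf u}}
\newcommand{\sv}{{\mathsf v}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[From particles to energy transport]{Microscopic derivation of a degenerate
diffusion system for heat-conducting gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An energy-transport system for a gas in a heat-conducting background is derived
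from a stochastic particle system. The particles hop on a lattice at a rate that
grows with their energy, and they exchange energy with heat reservoirs.
Neither a mean-field scaling nor a cutoff of the energies is used.
For large data, all times, and all dimensions, the empirical mass and energy
densities converge along subsequences to weak solutions of a cross-diffusion
system, which contains the model of Favre, J\"ungel, Schmeiser, and Zamponi.
For well-prepared data, the limits satisfy the entropy inequality, and a law of
large numbers and local equilibrium hold as long as a classical solution exists.
The obstacle is an energy current without exponential moments.
It is overcome by a microscopic $H^{-1}$ estimate, corrected by a quadratic
functional that is dissipated in collisions.
\end{abstract}

\keywords{Cross-diffusion, energy transport, hydrodynamic limit, local equilibrium,
unbounded energies.}

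\subjclass[2020]{60K35, 82C22, 35K51, 35K65, 35Q79.}

\maketitle


\section{Introduction}

The aim of this paper is to derive the equations
\begin{equation}\label{1.eq}
  \pa_t\rho=\Delta(\rho\theta^m),\quad
  \pa_t E=\Delta\big(\theta+(b+m)\rho\theta^{m+1}\big),\quad E=(1+b\rho)\theta,
\end{equation}
from a microscopic dynamics. They are posed on the unit torus $\T^d$, $d\ge1$.
The unknowns are the particle density $\rho$ and the temperature $\theta$, and $E$
is the energy density. The parameters $b>0$ and $m>0$ are the heat capacity of a
particle and the exponent of its diffusivity. The choice $b=\frac32$, $m=1$ gives
the system of Favre, J\"ungel, Schmeiser, and Zamponi \cite{FJSZ}. We write
$$
  a=b+m,\quad u=\rho\theta^m,\quad v=\theta+au\theta,\quad U=(\rho,E),\quad V=(u,v),
$$
so that \eqref{1.eq} reads $\pa_tU=\Delta V(U)$.

The microscopic model lives on the lattice $\T_N=(\Z/N\Z)^d$, $N\ge3$.
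Every site $x$ carries a heat reservoir with energy $\xi_x>0$. There are finitely
many labeled particles, with positions $x_i\in\T_N$ and energies $\eps_i>0$, and we
set $S_i=\eps_i+\xi_{x_i}$. The configuration $\omega$ changes by three mechanisms.
\begin{itemize}
\item {\em Transport.} Particle $i$ jumps to each neighboring site at the rate
$r(\eps_i)=c_*\eps_i^m$, where $c_*=\Gamma(b)/\Gamma(b+m)$.
\item {\em Collisions.} At the rate $1+S_i^m$, the pair $(\eps_i,\xi_{x_i})$ is replaced
by $(BS_i,(1-B)S_i)$, where $B\in(0,1)$ is drawn with density $bB^{b-1}$.
\item {\em Conduction.} At the rate $2$, two neighboring reservoirs pool their
energies and split the sum uniformly at random.
\end{itemize}
All rates are multiplied by $N^2$, and the resulting Markov process is
denoted by $\omega_t$. Let $n_x$ be the number of particles at $x$ and
$e_x=\xi_x+\sum_{i:x_i=x}\eps_i$ the energy at $x$. We study the empirical measure
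$$
  U^N(t)=N^{-d}\sum_{x\in\T_N}\sU_x(\omega_t)\,\delta_{x/N},\quad \sU_x=(n_x,e_x).
$$
For $b=\frac32$, $m=1$, this is a lattice analog of the kinetic model of
\cite{FJSZ,FPS}: A particle with velocity $c\in\R^3$ and unit collision time diffuses
with the coefficient $|c|^2/3=r(|c|^2/2)$.

The process is reversible with respect to the measure $\nu$ under which the
$\xi_x$ are independent standard exponential variables and the particles form an
independent Poisson system of density one with Gamma$(b)$ energies.
The thermodynamic structure of \eqref{1.eq} is inherited from $\nu$.
For $p=(p_0,p_1)\in\R\times(-\infty,1)$, let
$$
  \Phi(p)=\log\int e^{p\cdot\sU_x}d\nu=e^{p_0}(1-p_1)^{-b}-1-\log(1-p_1).
$$
Then $U=D\Phi(p)$ for $p=(\log(\rho/\theta^b),1-1/\theta)$. The Legendre transform of
$\Phi$ is the entropy density
\begin{equation}\label{1.h}
  h(U)=\rho\log\rho-\rho+1+(1+b\rho)(\theta-1-\log\theta)\ge0.
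\end{equation}
Moreover, $V=D\Psi(p)$ with $\Psi=u+\log\theta$, and the Onsager matrix equals
\begin{equation}\label{1.M}
  M=D^2\Psi=\begin{pmatrix} u & au\theta\\ au\theta & \theta^2+a(a+1)u\theta^2
  \end{pmatrix}.
\end{equation}
For $b=\frac32$, $m=1$, these are the entropy (up to an affine function)
and the matrix of \cite{FJSZ}.

Two features put the model outside the standard theory of hydrodynamic limits.
First, the energy current involves $\eps_i^{m+1}$, which has no exponential moment
in any equilibrium state. Hence it is not controlled by the entropy.
Second, \eqref{1.eq} is a strongly coupled system that degenerates at vacuum and at
zero temperature, and no comparison principle is at our disposal.

\subsection{State of the art}

Global weak solutions to \eqref{1.eq} with $b=\frac32$, $m=1$ were constructed in
\cite{FJSZ} in bounded three-dimensional domains. There and in \cite{FPS}, the system
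is obtained formally from a kinetic equation. Related energy-transport models were
analyzed in \cite{DGJ,ZJ}. Rigorous derivations of such models start from a
Boltzmann equation, either under a nondegeneracy hypothesis \cite{BDG} or in the
regime of smooth solutions \cite{EGLM}. Derivations of cross-diffusion systems from
particles concern isothermal models; see \cite{CDJ,DDD} for limits of
mean-field type and \cite{DSZ} for two-species zero-range processes.

Our conduction mechanism is the model of Kipnis, Marchioro, and Presutti \cite{KMP}.
Systems of particles and energy tanks with speed-dependent jump rates were
introduced by Eckmann and Young \cite{EY}, who computed stationary profiles under the
assumption of local equilibrium. This assumption was proved in \cite{LNY,RY} for
models in which the motion of the particles does not depend on their energy,
so that the density decouples.

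The general methods for hydrodynamic limits \cite{GPV,Yau} (see \cite{KL}) control
currents by the entropy. For this reason, the kinetic energy had to be modified at
large velocities in \cite{OVY}. Unbounded energies were treated for scalar
limit equations \cite{SU} and for harmonic chains, which have an explicit moment
structure \cite{Ber,Sim}. We are not aware of an earlier derivation of a strongly
coupled energy-transport system from a particle system with unbounded energies,
even for short times.

\subsection{Mathematical key ideas}

The first idea concerns large energies. For \eqref{1.eq}, the $H^{-1}$ method
\cite{FJSZ,PS} bounds $Ev$ in $L^1$, and $H^{-1}$ norms have also been used for
particle systems \cite{Ber,SU}. In our model, the direct analog is insufficient.
The $H^{-1}$ norm of a single particle is constant in time, so the noise cancels
the very term $\eps_i^{m+2}$ that we need. However, the cross term
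$\xi_{x_i}\eps_i^{m+1}$ survives. We therefore add a small multiple of
$\sum\xi_x^2+\sum\eps_i^2$. Collisions decrease this functional at the rate
$S_i^{m+2}$, up to an error that is precisely the cross term.

The second idea is that the currents are linear in the empirical distribution of
the particles. Thus we never have to move particles or to prove that they are
Poisson distributed. It is enough to permute the reservoirs, in the manner of the
two-block estimate of \cite{GPV}. The empirical energy distributions in a large box
then satisfy two stationary equations of Boltzmann type, which can be solved by the
Laplace transform. Vacuum causes no difficulty in this argument.

Third, we show that the limit satisfies the sharp entropy inequality almost surely.
This uses an exponential martingale of the time-reversed process; for time reversal
in this context, see \cite{GH}. We then compare the limit with a classical
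solution by a macroscopic version of the relative entropy computation of
\cite{Yau}. Its remainder grows faster than the entropy, and it is absorbed by
the $H^{-1}$ inequality.

\subsection{Main results}

Let $\mu^N$ be the law of $\omega_0$, $\mu_t^N$ the law of $\omega_t$, and
$H(\cdot|\cdot)$ the relative entropy. We use the following hypotheses.
\begin{itemize}
\item[(H1)] There is $C_0>0$ such that $\sum_x(n_x+e_x)\le C_0N^d$ holds
$\mu^N$-a.s.\ and
$$
  \int\sum_xe_x^2\,d\mu^N\le C_0N^d,\quad H(\mu^N|\nu)\le C_0N^d.
$$
\item[(H2)] $U^N(0)$ converges weakly, in probability, to a function
$U^0\in L^2(\T^d;[0,\infty)^2)$.
\item[(H3)] $\limsup_{N\to\infty}N^{-d}H(\mu^N|\nu)\le\int_{\T^d}h(U^0)dz$.
\end{itemize}
For every nonnegative $U^0\in L^2$ with $h(U^0)\in L^1$, there are initial laws
satisfying (H1)--(H3); see Section \ref{sec.model}. Let $T>0$ be arbitrary,
$Q_t=(0,t)\times\T^d$, and let $\mathcal M$ be the set of nonnegative measures on
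$\T^d$ of mass at most $C_0$, with the weak topology.

\begin{theorem}[Hydrodynamic limit for large data]\label{thm.1}
Let $d\ge1$, $b,m>0$, and let {\rm (H1)--(H2)} hold. Then the laws of $U^N$ are tight
in the Skorokhod space $D([0,T];\mathcal M^2)$. Every limit point is concentrated on
continuous paths $U$ with the following properties. For a.e.\ $t$, the measure $U(t)$
has a density $(\rho,E)$ with $\rho\ge0$ and $\theta=E/(1+b\rho)>0$ a.e.; it holds that
\begin{equation}\label{1.reg}
  h(U)\in L^\infty(0,T;L^1(\T^d)),\quad Ev,\ \rho u\in L^1(Q_T),\quad
  \sqrt u,\ \log\theta\in L^2(0,T;H^1(\T^d));
\end{equation}
and $U$ solves \eqref{1.eq} in the sense that
\begin{equation}\label{1.weak}
  \langle U(t),\phi(t)\rangle-\langle U^0,\phi(0)\rangle
  =\int_{Q_t}\big(U\cdot\pa_t\phi+V(U)\cdot\Delta\phi\big)dzds
\end{equation}
for all $t\in[0,T]$ and $\phi\in C^2([0,T]\times\T^d;\R^2)$.
If also {\rm (H3)} holds, then almost every path satisfies, for a.e.\ $t$,
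\begin{equation}\label{1.ei}
  \int_{\T^d}h(U(t))dz+\int_{Q_t}\big(4|\na\sqrt u|^2+(1+au)|\na\log\theta|^2\big)dzds
  \le\int_{\T^d}h(U^0)dz.
\end{equation}
\end{theorem}

For $b=\frac32$, $m=1$, property \eqref{1.reg} and Young's inequality give
$E\in L^2(Q_T)$ and $\rho\theta^2\in L^{3/2}(Q_T)$. So the limits are weak solutions in
the class of \cite[Theorem 1]{FJSZ}, with periodic boundary conditions.

For a continuous profile $p:\T^d\to\R\times(-\infty,1)$, the local Gibbs state $\nu_p$
is defined by
\begin{equation}\label{1.gibbs}
  \frac{d\nu_p}{d\nu}=\exp\sum_x\big(p(x/N)\cdot\sU_x-\Phi(p(x/N))\big).
\end{equation}

\begin{theorem}[Law of large numbers and local equilibrium]\label{thm.2}
Let {\rm (H1)--(H3)} hold, and let $\bar U=D\Phi(\bar p)\in C^2([0,T]\times\T^d)$ be a
solution to \eqref{1.eq} with positive density and temperature and $\bar U(0)=U^0$.
Then, for every $\phi\in C(\T^d;\R^2)$,
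$$
  \sup_{0\le t\le T}|\langle U^N(t)-\bar U(t),\phi\rangle|\to0
  \quad\mbox{in probability as }N\to\infty.
$$
Moreover, $N^{-d}H(\mu_t^N|\nu_{\bar p(t)})\to0$ for every $t\in[0,T]$.
\end{theorem}

The matrix $DV=M(D^2\Phi)^{-1}$ has positive eigenvalues, so a solution $\bar U$
exists at least for short times if $U^0$ is smooth and positive \cite{Ama}.
We do not prove that large solutions stay smooth or that weak solutions are unique.
This is why Theorem \ref{thm.1} is a statement about limit points.

Section \ref{sec.model} collects the elementary properties of the model and explains
formally how \eqref{1.eq} arises. Theorem \ref{thm.1} is proved in Section
\ref{sec.thm1} and Theorem \ref{thm.2} in Section \ref{sec.thm2}.


\section{Formal derivation from the particle model}\label{sec.model}

The process has the generator $N^2L$, where
$$
  LF=\sum_i\sum_{y\sim x_i}r(\eps_i)\big(F(\omega^{i,y})-F(\omega)\big)
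  +\sum_i(1+S_i^m)(P_iF-F)+2\sum_{\{x,y\}}(P_{xy}F-F).
$$
Here $\omega^{i,y}$ is obtained by moving particle $i$ to $y$, the last sum runs over
all bonds, and $P_i$, $P_{xy}$ average over the outcome of a collision and of a
conduction event, respectively. The number of particles and the total energy are
conserved. The rates are bounded once these two quantities are bounded, so the process
is well defined.

Under $\nu$, the ratio $\eps_i/S_i$ is independent of $S_i$ and has the density
$bB^{b-1}$. Hence $P_i$ is the conditional expectation given $S_i$ and the remaining
variables. Likewise, $P_{xy}$ is the conditional expectation given $\xi_x+\xi_y$ and
the remaining variables. Since $r(\eps_i)$ and $S_i$ are unchanged by the respective
moves, $\nu$ is reversible. With $\|\cdot\|$ the norm of $L^2(\nu)$, the Dirichlet form
$\cE(F)=-\int FLF\,d\nu$ satisfies
\begin{equation}\label{2.dir}
  \cE(F)\ge\int\sum_i(F-P_iF)^2d\nu+2\sum_{\{x,y\}}\|F-P_{xy}F\|^2.
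\end{equation}
Let $f_t=d\mu_t^N/d\nu$. The usual entropy computation, based on the inequality
$(\alpha-\beta)\log(\alpha/\beta)\ge4(\sqrt\alpha-\sqrt\beta)^2$, gives
\begin{equation}\label{2.ent}
  H(\mu_t^N|\nu)+4N^2\int_0^t\cE(\sqrt{f_s})ds\le H(\mu^N|\nu)\le C_0N^d.
\end{equation}

Collisions do not change $\sU_x$. With the lattice Laplacian
$\Delta_1g_x=\sum_{y\sim x}(g_y-g_x)$, we find the microscopic conservation laws
\begin{equation}\label{2.cons}
  L\sU_x=\Delta_1\sV_x,\quad
  \sV_x=(\su_x,\sv_x)=\bigg(\sum_{i:x_i=x}r(\eps_i),\
  \xi_x+\sum_{i:x_i=x}r(\eps_i)\eps_i\bigg).
\end{equation}
In the equilibrium state with parameters $(\rho,\theta)$, the reservoir energies are
independent and exponential with mean $\theta$. The particles have density $\rho$, and
their energies are distributed as $\theta\Gamma_b$, where $\Gamma_b$ is a Gamma$(b)$
variable. We denote the mean of an observable $W$ in this state by $\widehat W(U)$.
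By the choice of $c_*$,
\begin{equation}\label{2.mom}
  \rho\,\Ex\big[r(\theta\Gamma_b)(\theta\Gamma_b)^k\big]
  =u,\quad au\theta,\quad a(a+1)u\theta^2\qquad\mbox{for }k=0,1,2.
\end{equation}
Thus $\widehat\sU=U$ and $\widehat\sV=V(U)$. If local equilibrium holds, then
\eqref{2.cons} turns into \eqref{1.eq}.

Finally, we construct admissible initial laws. Let $U^0\in L^2$ be nonnegative with
$h(U^0)\in L^1$. Take the sites independent, with site $x$ in the equilibrium state
whose mean $(\rho_x,E_x)$ is the average of $U^0$ over $(x+[0,1)^d)/N$, and label the
particles at random. The variances of $n_x$ and $e_x$ are $\rho_x$ and
$\theta_x^2(1+b(b+1)\rho_x)\le(b+1)E_x^2$. This gives (H2) and the second moment bound.
The relative entropy is $\sum_xh(\rho_x,E_x)\le N^d\int h(U^0)dz$, by Jensen's
inequality. For large $C_0$, the event $\sum_x(n_x+e_x)\le C_0N^d$ has probability
$1-o(1)$. Conditioning on it increases the entropy by at most $o(N^d)$, and
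(H1)--(H3) hold.


\section{Proof of Theorem \ref{thm.1}}\label{sec.thm1}

We derive moment bounds, prove local equilibrium in large boxes, pass to the limit in
\eqref{2.cons}, and establish the entropy inequality, in this order.
Constants $c,C>0$ are independent of $N$, and $\iota_1,\ldots,\iota_d$ are the unit
vectors. We write $\overline\Pb$ and $\overline\Ex$ for the probability and the
expectation when, in addition to the process, a time $t\in(0,T)$ and a site
$x\in\T_N$ are chosen uniformly at random.

\subsection{Uniform estimates}

\begin{lemma}[Higher moments]\label{lem.mom}
It holds that
$$
  \Ex\int_0^T\bigg(\sum_x\xi_x^2+\sum_iS_i^{m+2}\bigg)dt\le CN^d.
$$
\end{lemma}

\begin{proof}
{\em Step 1: the $H^{-1}$ norm.} Let $K$ be the Green function of the lattice,
defined by $-\Delta_1K=\delta_0-N^{-d}$ and $\sum_xK_x=0$. Let
$\bar e=N^{-d}\sum_xe_x\le C_0$ and
$$
  \cH=\sum_{x,y}K_{x-y}(e_x-\bar e)(e_y-\bar e),\quad\mbox{so that}\quad
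  0\le\cH\le CN^2\sum_xe_x^2.
$$
If an amount $\eta$ of energy crosses a bond, then $\cH$ changes by a term linear in
$\eta$ plus $2(K_0-K_{\iota_1})\eta^2$. The equation for $K$ at the origin shows that
$2(K_0-K_{\iota_1})=(1-N^{-d})/d\le1/d$. In a jump, $\eta=\eps_i$. In a conduction
event, the mean of $\eta^2$ is $\frac13(\xi_x^2-\xi_x\xi_y+\xi_y^2)$. The linear terms
are given by \eqref{2.cons}. Therefore,
$$
  L\cH\le-2\sum_x(e_x-\bar e)\sv_x+2c_*\sum_i\eps_i^{m+2}+\frac43\sum_x\xi_x^2.
$$
Since $e_x\sv_x\ge\xi_x^2+c_*\sum_{i:x_i=x}(\eps_i^{m+2}+\xi_x\eps_i^{m+1})$, the terms
$\eps_i^{m+2}$ cancel, and
\begin{equation}\label{3.LH}
  L\cH\le2C_0\sum_x\sv_x-\frac23\sum_x\xi_x^2-2c_*\sum_i\xi_{x_i}\eps_i^{m+1}.
\end{equation}

{\em Step 2: the quadratic corrector.} Let $\cQ=\sum_x\xi_x^2+\sum_i\eps_i^2$. Jumps do
not change $\cQ$. The contribution of conduction to $L\cQ$ is
$$
  2\sum_{\{x,y\}}\Big(\frac23(\xi_x+\xi_y)^2-\xi_x^2-\xi_y^2\Big)
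  \le\frac{4d}{3}\sum_x\xi_x^2.
$$
The collisions of particle $i$ contribute
$$
  (1+S_i^m)(2\eps_i\xi_{x_i}-\beta S_i^2),\quad\mbox{where }\beta=2\,\Ex[B(1-B)]>0.
$$
If $\eps_i\le\beta S_i/4$, this is at most $-\frac\beta2S_i^{m+2}$. Otherwise,
$S_i^m\le C\eps_i^m$, and it is at most
$C\xi_{x_i}\eps_i^{m+1}+\frac12S_i^2-\beta S_i^{m+2}$. As $m>0$ and there are at most
$C_0N^d$ particles,
\begin{equation}\label{3.LQ}
  L\cQ\le\frac{4d}{3}\sum_x\xi_x^2+C\sum_i\xi_{x_i}\eps_i^{m+1}
  -\frac\beta2\sum_iS_i^{m+2}+CN^d.
\end{equation}

{\em Step 3: conclusion.} We add \eqref{3.LH} and $\lambda$ times \eqref{3.LQ}, with
$\lambda>0$ so small that the positive terms of \eqref{3.LQ} involving $\xi$ are
absorbed. The sum $\sum_x\sv_x$ contains only the lower powers $\xi_x$ and
$\eps_i^{m+1}$, so Young's inequality yields
$$
  L(\cH+\lambda\cQ)\le CN^d-c\bigg(\sum_x\xi_x^2+\sum_iS_i^{m+2}\bigg).
$$
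By (H1), the initial mean of $\cH+\lambda\cQ\ge0$ is at most $CN^{d+2}$.
Dynkin's formula for the generator $N^2L$ finishes the proof.
\end{proof}

We call an observable {\em admissible} if it is a linear combination of
observables of the following types:
\begin{itemize}
\item $W_x=\sum_{i:x_i=x}g(\eps_i)$, with $g$ continuous on $[0,\infty)$ and
$|g(\eps)|\le C(1+\eps^{m+1})$;
\item $W_x=g(\xi_x,\xi_{x+\iota_j})$, with $g$ bounded and continuous on
$[0,\infty)^2$;
\item $W_x=\xi_x$.
\end{itemize}
The components of $\sU_x$ and $\sV_x$ are admissible. If $W$ is admissible, then
$\widehat W$ is continuous on $[0,\infty)^2$.

\begin{lemma}[Uniform integrability]\label{lem.ui}
Every admissible observable $W_x(\omega_t)$ is integrable with respect to
$\overline\Pb$ uniformly in $N$, i.e.,
$\sup_N\overline\Ex[|W_x|1_{\{|W_x|>R\}}]\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
The entropy inequality and \eqref{2.ent} give, for any $\lambda>0$,
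$$
  \overline\Ex\big[n_x1_{\{n_x>R\}}\big]
  \le\frac1\lambda\bigg(C_0+\log\int\exp\big(\lambda n_x1_{\{n_x>R\}}\big)d\nu\bigg).
$$
Since $n_x$ is a Poisson variable under $\nu$, the logarithm vanishes as $R\to\infty$.
This proves the claim for $n_x$. For an observable of the first type and any $\eta>0$,
we have $|W_x|\le C_\eta n_x+\eta\sum_{i:x_i=x}\eps_i^{m+2}$, and Lemma \ref{lem.mom}
applies. The same lemma bounds $\overline\Ex\xi_x^2$.
\end{proof}

\subsection{Local equilibrium}

Let $\Lambda_x=x+\{0,\ldots,\ell-1\}^d$, and denote block averages by
$W_x^\ell=\ell^{-d}\sum_{y\in\Lambda_x}W_y$.

\begin{lemma}[Replacement]\label{lem.rep}
Let $W$ be admissible, and let $\ell=\ell_N$ satisfy $\ell\to\infty$ and $\ell/N\to0$.
Then $W_x^\ell-\widehat W(\sU_x^\ell)\to0$ in $\overline\Pb$-probability.
\end{lemma}

\begin{proof}
We write $\Lambda$ for the random box and $F=\sqrt{f_t}$.

{\em Step 1: exchange of distant reservoirs.} Let $\sigma_{xy}$ swap $\xi_x$ and
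$\xi_y$, leaving the particles in place. This map preserves $\nu$, so
$\Pi_{xy}F=\frac12(F+F\circ\sigma_{xy})$ is a conditional expectation. For neighbors,
$P_{xy}F$ is invariant under $\sigma_{xy}$, and hence
$\|F-\Pi_{xy}F\|\le\|F-P_{xy}F\|$. The transposition $\sigma_{x,x+k}$ is a product of
at most $2|k|_1$ transpositions of neighbors along a path from $x$ to $x+k$.
We telescope, apply the Cauchy--Schwarz inequality, and sum over the translates of the
path. By \eqref{2.dir},
\begin{equation}\label{3.swap}
  \sum_x\|F-\Pi_{x,x+k}F\|^2\le C|k|^2\cE(F).
\end{equation}

{\em Step 2: three vanishing averages.} Fix $s>0$, $R>0$, and a bounded continuous
function $g$. Let $\phi_x(\cdot)$ be either $g(\cdot,\xi_{x+\iota_j})$ or
$1_{\{n_x\le R\}}\sum_{i:x_i=x}g(\eps_i,\cdot)$. We define
\begin{align*}
  Z_1&=\ell^{-2d}\sum_{x,y\in\Lambda}\big(\phi_x(\xi_x)-\phi_x(\xi_y)\big),\qquad
  Z_2=\ell^{-d}\sum_{x\in\Lambda}(P_{x,x+\iota_1}-1)e^{-s\xi_x},\\
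  Z_3&=\ell^{-d}\sum_{x\in\Lambda}1_{\{n_x\le R\}}\sum_{i:x_i=x}(P_i-1)e^{-s\eps_i},
\end{align*}
and claim that
\begin{equation}\label{3.Z}
  \overline\Ex Z_k^2\le C(\ell^{-d}+\ell/N),\quad k=1,2,3.
\end{equation}
Each $Z=Z_k$ is bounded, and it changes by $O(\ell^{-d})$ under a swap, a conduction
event, or a collision. Every summand $\zeta$ of $Z$ is annihilated by a conditional
expectation $P$, namely by $\Pi_{xy}$, $P_{x,x+\iota_1}$, or $P_i$. The only exceptions
are the summands of $Z_1$ with $y=x+\iota_j$, which contribute $O(\ell^{-d})$.
Now $Z=PZ+O(\ell^{-d})$ and $P((PZ)\zeta)=0$. Therefore,
$$
  \int F^2Z\zeta\,d\nu=\int(F-PF)(F+PF)(PZ)\zeta\,d\nu+O(\ell^{-d}).
$$
For $Z_1$ and $Z_2$, the integral on the right is at most $C\|F-PF\|$ in modulus.
For $Z_3$, we first sum over the at most $R$ particles at $x$. Since the positions are
not changed by $P_i$, the Cauchy--Schwarz inequality gives the bound
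$C(\int\sum_{i:x_i=x}(F-P_iF)^2d\nu)^{1/2}$. We average over the summands, the box, and
the time. By \eqref{2.dir}, \eqref{3.swap}, and Jensen's inequality, the result is at most
$$
  C\bigg(\ell^2N^{-d}\int_0^T\cE(\sqrt{f_t})dt\bigg)^{1/2}+C\ell^{-d},
$$
and \eqref{3.Z} follows from \eqref{2.ent}.

{\em Step 3: equations for the empirical energy distributions.} Let
$$
  \pi=\ell^{-d}\sum_{x\in\Lambda}\delta_{\xi_x},\quad
  \gamma=\ell^{-d}\sum_{i:x_i\in\Lambda}\delta_{\eps_i}.
$$
The restriction $n_x\le R$ in $Z_1$ and $Z_3$ can be removed by Lemma \ref{lem.ui}.
Then \eqref{3.Z} for $Z_1$ shows that, in probability,
\begin{equation}\label{3.fact}
\begin{aligned}
  \ell^{-d}\sum_{x\in\Lambda}g(\xi_x,\xi_{x+\iota_j})-\int g\,d(\pi\otimes\pi)&\to0,\\
  \ell^{-d}\sum_{i:x_i\in\Lambda}g(\eps_i,\xi_{x_i})-\int g\,d(\gamma\otimes\pi)&\to0.
\end{aligned}
\end{equation}
In the first line, we used that shifting the box by $\iota_j$ causes an error
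$O(1/\ell)$. Let $\widetilde\pi$ and $\widetilde\gamma$ be the Laplace transforms of
$\pi$ and $\gamma$. We insert \eqref{3.fact} into $Z_2$ and $Z_3$ and find that, for every
$s>0$, the two quantities
\begin{equation}\label{3.def}
  \widetilde\pi(s)-\int_0^1\widetilde\pi(Bs)^2dB,\qquad
  \widetilde\gamma(s)-\int_0^1bB^{b-1}\widetilde\gamma(Bs)\widetilde\pi(Bs)dB
\end{equation}
tend to zero in probability.

{\em Step 4: solution of the equations.} Let $\pi$ be a probability measure and
$\gamma$ a finite measure on $[0,\infty)$ for which \eqref{3.def} vanishes for all
$s>0$. The first equation gives $(s\widetilde\pi)'=\widetilde\pi^2$. Then
$y=1/\widetilde\pi-1$ solves $sy'=y$, and hence
$\widetilde\pi(s)=(1+\theta s)^{-1}$ for some $\theta\ge0$. The second equation gives
$s\widetilde\gamma'=b(\widetilde\pi-1)\widetilde\gamma$, and hence
$\widetilde\gamma(s)=\rho(1+\theta s)^{-b}$ for some $\rho\ge0$. Thus $\pi$ and $\gamma$
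are the energy distributions of the equilibrium state $(\rho,\theta)$, and
$$
  U(\pi,\gamma):=\bigg(\int d\gamma,\ \int\xi\,d\pi+\int\eps\,d\gamma\bigg)
  =(\rho,(1+b\rho)\theta).
$$

Let $\mathcal K_R$ be the set of pairs with
$\int\xi^2d\pi+\int(1+\eps^{m+2})d\gamma\le R$. It is compact in the weak topology. By
Lemma \ref{lem.mom}, the empirical pair belongs to $\mathcal K_R$ with probability at
least $1-C/R$. Let $W(\pi,\gamma)$ stand for $\int g\,d\gamma$,
$\int g\,d(\pi\otimes\pi)$, or $\int\xi\,d\pi$, according to the type of $W$. The function
$W(\pi,\gamma)-\widehat W(U(\pi,\gamma))$ is continuous on $\mathcal K_R$, and it vanishes
on the common zero set of the continuous functions \eqref{3.def}. By compactness, it
is smaller in modulus than any given number as soon as finitely many of the functions
\eqref{3.def} are small enough. For the empirical pair, $U(\pi,\gamma)=\sU_x^\ell$ and
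$W(\pi,\gamma)-W_x^\ell\to0$ in probability, by \eqref{3.fact}. This proves the lemma.
\end{proof}

\subsection{Limit $N\to\infty$}

{\em Step 1: tightness.} Let $\phi\in C^2([0,T]\times\T^d;\R^2)$. By \eqref{2.cons},
\begin{equation}\label{3.dyn}
  \langle U^N(t),\phi(t)\rangle-\langle U^N(0),\phi(0)\rangle
  =\int_0^tN^{-d}\sum_x\big(\sU_x\cdot\pa_t\phi+\sV_x\cdot N^2\Delta_1\phi\big)ds
  +\mathfrak m_t,
\end{equation}
where $\phi$ is evaluated at $(s,x/N)$ and $\mathfrak m$ is a martingale. A move changes
$\langle U^N,\phi\rangle$ by at most $CN^{-d-1}$ times the transferred mass and energy.
Hence Doob's inequality and Lemma \ref{lem.mom} give
$$
  \Ex\sup_{t\le T}\mathfrak m_t^2
  \le CN^{-2d}\,\Ex\int_0^T\bigg(\sum_ir(\eps_i)(1+\eps_i^2)+\sum_x\xi_x^2\bigg)dt
  \le CN^{-d}.
$$
The integral in \eqref{3.dyn} is equicontinuous in $t$ in probability, by Lemma
\ref{lem.ui}. As $\mathcal M$ is compact, the laws of $U^N$ are tight, and their limit
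points are concentrated on continuous paths.

We pass to a convergent subsequence. By Skorokhod's theorem, we may realize all the
processes on one probability space in such a way that $U^N\to U$ almost surely,
uniformly in time. By Lemma \ref{lem.ui} and the Dunford--Pettis theorem,
the step functions $\sU_{\lfloor Nz\rfloor}(\omega_t)$ are weakly relatively compact in
$L^1(\Pb\otimes dt\otimes dz)$. Thus, almost surely, $U(t)$ has a density for a.e.\ $t$.

{\em Step 2: identification of the currents.} For fixed $\delta>0$ and
$\ell=\lfloor\delta N\rfloor$, the block average $\sU^\ell_{\lfloor Nz\rfloor}(\omega_t)$
converges a.e.\ to the average of $U(t)$ over $z+[0,\delta]^d$. The latter converges a.e.\
to $U(t,z)$ as $\delta\to0$. By a diagonal argument, there is a sequence
$\ell=\ell_N\to\infty$ with $\ell/N\to0$ such that $\sU^\ell_{\lfloor Nz\rfloor}\to U$ in
measure. For admissible $W$, Lemma \ref{lem.rep} yields
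$W^\ell_{\lfloor Nz\rfloor}\to\widehat W(U)$ in measure. Block averages inherit the uniform
integrability, so the convergence holds in $L^1(\Pb\otimes dt\otimes dz)$.
Consequently, for continuous $\phi$ and $t\le T$,
\begin{equation}\label{3.conv}
  \int_0^tN^{-d}\sum_x\phi(s,x/N)W_x(\omega_s)ds\to\int_{Q_t}\phi\,\widehat W(U)dzds
  \quad\mbox{in }L^1(\Pb).
\end{equation}
We apply this to \eqref{3.dyn} for countably many $t$ and $\phi$. By density,
\eqref{1.weak} holds almost surely, with $U$, $V(U)\in L^1(Q_T)$.

{\em Step 3: the macroscopic $H^{-1}$ inequality.} Let $\bar E$, $\bar v$ be continuous
functions that satisfy $\pa_t\bar E=\Delta\bar v$ in the sense of distributions and
$\int\bar E(0)dz=\int E^0dz$. We claim that
\begin{equation}\label{3.dual}
  \int_{Q_t}(E-\bar E)(v-\bar v)dzds\le\frac12\|E^0-\bar E(0)\|_{H^{-1}}^2,\quad t\le T,
\end{equation}
where $\|g\|_{H^{-1}}^2=\int g(-\Delta)^{-1}g\,dz$. Indeed, denote by the index $\delta$ the
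convolution in space with a nonnegative mollifier. Testing the equation for
$(E-\bar E)_\delta$ with $(-\Delta)^{-1}(E-\bar E)_\delta$ gives \eqref{3.dual} for the
mollified functions. As $\delta\to0$, we apply Fatou's lemma to
$E_\delta v_\delta\ge0$, while the other three products converge in $L^1$.

Since $v\le E+(a/b)E^{m+1}$, we have for every $k>0$
\begin{equation}\label{3.growth}
  kv\le\tfrac12Ev+C(k),\quad\mbox{and also}\quad u+v+|M|\le C(1+\rho+Ev),
\end{equation}
because $Ev\ge\theta^2+a\rho\theta^{m+2}$. The choice $\bar E=\int E^0dz$, $\bar v=0$ in
\eqref{3.dual} now shows that $\int_{Q_T}Ev\,dzds$ is bounded by a deterministic
constant. The same argument for the mass equation gives $\rho u\in L^1(Q_T)$.

\subsection{Entropy inequality}

For a triple $G=(G_0,G_1,G_2)$ of vector fields in $C^1([0,T]\times\T^d;\R^d)$, we set
\begin{align*}
  \cI^t_G(U)={}&-2\int_{Q_t}\big(u\diver G_0+au\theta\diver G_1+\theta\diver G_2\big)dzds\\
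  &-\int_{Q_t}\big(u|G_0+a\theta G_1|^2+au\theta^2|G_1|^2+\theta^2|G_2|^2\big)dzds.
\end{align*}
Let $\Pb_\nu$ be the law of the stationary process started from $\nu$.

\begin{lemma}[Time reversal]\label{lem.rev}
For every $t\le T$, $G$, and $R>0$, there are functionals $Y^N$ of the path with
$\Ex_\nu[\exp(Y^N)\,|\,\omega_t]=1$ and $N^{-d}Y^N\to\cI^{t,R}_G(U)$ in $L^1(\Pb)$. Here,
$\cI^{t,R}_G(U)$ is a deterministic functional of $U$ that converges to $\cI^t_G(U)$ in
$L^1(\Pb)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\kappa(\omega,d\omega')$ be the jump kernel of $N^2L$, and let $g(s)=\min\{s,R\}$. We
define a function $\alpha(s,\omega,\omega')$ on the possible moves. Below, $G$ is evaluated at
time $s$ and at the rescaled midpoint of the bond $\{x,x+\iota_j\}$.
\begin{itemize}
\item If particle $i$ crosses this bond in the direction $\pm\iota_j$, then
$\alpha=\pm N^{-1}(G_0^j+g(\eps_i)G_1^j)$.
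\item For a conduction event on this bond,
$\alpha=(2N)^{-1}G_2^j\,(\chi(\omega')-\chi(\omega))$, where
$\chi=g(\xi_{x+\iota_j})-g(\xi_x)$.
\item For collisions, $\alpha=0$.
\end{itemize}
Then $|\alpha|\le C/N$ and $\alpha(s,\omega',\omega)=-\alpha(s,\omega,\omega')$. We set
$$
  Y^N=-\sum_{s\le t}\alpha(s,\omega_{s-},\omega_s)
  -\int_0^t\int\big(e^{\alpha(s,\omega_s,\omega')}-1\big)\kappa(\omega_s,d\omega')ds,
$$
where the sum runs over the jump times. Under $\Pb_\nu$, the process reversed at time
$t$ has the same law as the original one. By the antisymmetry of $\alpha$,
$\exp(Y^N)$ is the final value of an exponential martingale of the reversed process.
Hence $\Ex_\nu[\exp(Y^N)\,|\,\omega_t]=1$.

Under $\Pb$, the expected number of moves with $\alpha\neq0$ is at most $CN^{d+2}$. So
the sum in $Y^N$ differs from its compensator by a martingale with second moment
$O(N^d)$, and the cubic terms in the expansion of $e^\alpha$ contribute $O(N^{d-1})$. This
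gives
$$
  N^{-d}Y^N=-N^{-d}\int_0^t\int\Big(2\alpha+\frac{\alpha^2}{2}\Big)\kappa(\omega_s,d\omega')ds
  +o(1)\quad\mbox{in }L^1(\Pb).
$$
Observe that $P_{x,x+\iota_j}\chi=0$, by symmetry. After a summation by parts, and up to
errors whose time integrals are $o(N^d)$ in $L^1(\Pb)$,
\begin{align*}
  \int\alpha\,d\kappa&=\sum_ir(\eps_i)\big(\diver G_0+g(\eps_i)\diver G_1\big)
  +\sum_xg(\xi_x)\diver G_2,\\
  \frac12\int\alpha^2d\kappa&=\sum_ir(\eps_i)|G_0+g(\eps_i)G_1|^2
  +\frac14\sum_{x,j}(G_2^j)^2\big(\chi^2+P_{x,x+\iota_j}\chi^2\big),
\end{align*}
where now $G$ is evaluated at $x_i/N$ and $x/N$, respectively. All the observables here are
admissible, so \eqref{3.conv} yields a limit $\cI_G^{t,R}(U)$. The equilibrium mean of
$\frac14(\chi^2+P_{x,x+\iota_j}\chi^2)$ is the variance of $g(\xi_x)$. It is at most
$\theta^2$ and tends to $\theta^2$ as $R\to\infty$. The limits of the other terms are given
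by \eqref{2.mom}. All integrands are dominated by $C(1+\rho+Ev)$, and hence
$\cI_G^{t,R}(U)\to\cI_G^t(U)$ in $L^1(\Pb)$.
\end{proof}

{\em Step 1: a variational inequality.} We define
$$
  X(U)=\sup_{t,p,G}\bigg\{\langle U(t),p\rangle-\int_{\T^d}\Phi(p)dz+\cI^t_G(U)\bigg\}\ge0,
$$
where $t\in[0,T]$, $G$ is as above, and $p:\T^d\to\R\times(-\infty,1)$ is continuous.
By continuity, the supremum may be restricted to a fixed countable set of triples
$(t_k,p^k,G^k)$. Let $Y_k^N$ belong to $(t_k,G^k,R)$, and set
$$
  X_k^N=\log\frac{d\nu_{p^k}}{d\nu}(\omega_{t_k})+Y_k^N.
$$
Then $\Ex_\nu\exp(X_k^N)=1$. The relative entropy of the law of our process with respect to
$\Pb_\nu$ equals $H(\mu^N|\nu)$. Hence, by the entropy inequality,
$$
  \Ex\max_{k\le J}X_k^N\le H(\mu^N|\nu)+\log J.
$$
We divide by $N^d$ and let $N\to\infty$, then $R\to\infty$, and finally $J\to\infty$.
Using \eqref{1.gibbs} and Lemma \ref{lem.rev}, we obtain
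\begin{equation}\label{3.X}
  \Ex X(U)\le\limsup_{N\to\infty}N^{-d}H(\mu^N|\nu)\le C_0.
\end{equation}
If $U(t)$ has a density, the supremum over $p$ can be computed pointwise, since
simple functions can be approximated boundedly a.e.\ by continuous ones. Thus
\begin{equation}\label{3.Xh}
  \int_{\T^d}h(U(t))dz+\sup_G\cI^t_G(U)\le X(U)\quad\mbox{for a.e.\ $t$ and for }t=0.
\end{equation}
In particular, $h(U)\in L^\infty(0,T;L^1(\T^d))$ almost surely. By \eqref{1.h}, this implies
that $\theta>0$ a.e.\ and $\log\theta\in L^\infty(0,T;L^1(\T^d))$. Moreover,
$X(U)\ge\int h(U^0)dz$. Under (H3), this lower bound and \eqref{3.X} force
\begin{equation}\label{3.sharp}
  X(U)=\int_{\T^d}h(U^0)dz\quad\mbox{almost surely}.
\end{equation}

{\em Step 2: identification of the dissipation.} We fix a path with $X(U)<\infty$ and a
time $t\le T$. Then $I=\sup_G\cI_G^t(U)\le X(U)$. The linear part of $\cI^t_G$ is a bounded
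functional of
$$
  \big(\sqrt u(G_0+a\theta G_1),\ \sqrt{au}\,\theta G_1,\ \theta G_2\big)\in L^2(Q_t).
$$
By the Riesz theorem, there are $\zeta_0,\zeta_1,\zeta_2\in L^2(Q_t;\R^d)$ with
$\sum_k\|\zeta_k\|_{L^2}^2\le I$ and
$$
  \na u=\sqrt u\,\zeta_0,\quad
  \na(au\theta)=a\theta\sqrt u\,\zeta_0+\sqrt{au}\,\theta\zeta_1,\quad
  \na\theta=\theta\zeta_2.
$$
The right-hand sides are integrable, by \eqref{3.growth}. Letting $\eta\to0$ in
$\na\sqrt{u+\eta}$ and $\na\log(\theta+\eta)$, we see that
$2\na\sqrt u=\zeta_01_{\{u>0\}}$ and $\na\log\theta=\zeta_2$. The functions $u$, $\theta$,
and $u\theta$ are absolutely continuous on almost every coordinate line, so the product rule
holds a.e. It gives $\zeta_1=\sqrt{au}\,\zeta_2$ on $\{u>0\}$. Therefore,
$$
  \int_{Q_t}\big(4|\na\sqrt u|^2+(1+au)|\na\log\theta|^2\big)dzds\le\sup_G\cI^t_G(U).
$$
For $t=T$, this and the Poincar\'e inequality complete the proof of \eqref{1.reg}.
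Together with \eqref{3.Xh} and \eqref{3.sharp}, it gives \eqref{1.ei}.
This finishes the proof of Theorem \ref{thm.1}.


\section{Proof of Theorem \ref{thm.2}}\label{sec.thm2}

Let $U$ be a limit as in Section \ref{sec.thm1}, and fix a path that satisfies
\eqref{1.weak} and \eqref{3.sharp}. We write $\bar E$, $\bar v$ for the quantities
associated with $\bar U$. For a function $\Theta$ of $U$, let
$$
  \Theta(U|\bar U)=\Theta(U)-\Theta(\bar U)-D\Theta(\bar U)\cdot(U-\bar U).
$$

{\em Step 1: relative entropy inequality.} We choose
$G=(\na\bar p_0,\na\bar p_1,\na\bar p_1)$. By \eqref{1.M},
\begin{equation}\label{4.I}
  \cI^t_G(U)=-\int_{Q_t}\bigg(2\Delta\bar p\cdot V(U)
  +\sum_j\pa_j\bar p\cdot M(U)\pa_j\bar p\bigg)dzds.
\end{equation}
We have $h(U|\bar U)=h(U)-\bar p\cdot U+\Phi(\bar p)$. We estimate the first term by
\eqref{3.Xh} and \eqref{3.sharp}, and we use \eqref{1.weak} with $\phi=\bar p$ for the
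second one. Since $\bar U(0)=U^0$, it follows for a.e.\ $t$ that
$$
  \int_{\T^d}h(U|\bar U)(t)dz\le\int_{Q_t}\big(\Theta(U)-\pa_t\bar p\cdot(U-\bar U)\big)dzds,
$$
where
$$
  \Theta(U)=\Delta\bar p\cdot V(U)+\sum_j\pa_j\bar p\cdot M(U)\pa_j\bar p.
$$
Recall that $V=D\Psi$ and $M=D^2\Psi$. Thus $\Theta(\bar U)=\Delta\Psi(\bar p)$, which has
integral zero. The derivative of $\Theta$ with respect to the entropy variable $p$ at
$\bar p$ equals
$$
  D^2\Psi(\bar p)\Delta\bar p+\sum_jD^3\Psi(\bar p)(\pa_j\bar p,\pa_j\bar p)
  =\Delta V(\bar U)=\pa_t\bar U=D^2\Phi(\bar p)\pa_t\bar p.
$$
Hence $D\Theta(\bar U)=\pa_t\bar p$, and we arrive at
\begin{equation}\label{4.rel}
  \int_{\T^d}h(U|\bar U)(t)dz\le\int_{Q_t}\Theta(U|\bar U)dzds.
\end{equation}

{\em Step 2: control of the remainder.} We claim that there are $C_1,C_2>0$, depending on
$\bar U$, such that for all $U$,
\begin{equation}\label{4.point}
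  \Theta(U|\bar U)\le C_1(E-\bar E)(v-\bar v)+C_2\,h(U|\bar U).
\end{equation}
Choose $\eta>0$ such that the closed $\eta$-neighborhood of the range of $\bar U$ lies in
$(0,\infty)^2$. If $|U-\bar U|\le\eta$, then $h(U|\bar U)\ge c|U-\bar U|^2$, while
$\Theta(U|\bar U)$ and $(E-\bar E)(v-\bar v)$ are $O(|U-\bar U|^2)$. If $|U-\bar U|>\eta$,
the convexity of $h$ gives $h(U|\bar U)\ge c(1+\rho+E)$. Moreover, by \eqref{3.growth},
$$
  \Theta(U|\bar U)\le C(1+\rho+E+Ev),\quad
  (E-\bar E)(v-\bar v)\ge\tfrac12Ev-C(1+E).
$$
So \eqref{4.point} holds if we first choose $C_1$ and then $C_2$ large enough.

We insert \eqref{4.point} into \eqref{4.rel}. The integral of $(E-\bar E)(v-\bar v)$ is
nonpositive, by \eqref{3.dual}. Gronwall's lemma gives $U=\bar U$ a.e., and by continuity
for all $t$. Thus the only limit point of $U^N$ is the deterministic continuous path
$\bar U$. This proves the law of large numbers for the whole sequence.

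{\em Step 3: local equilibrium.} This step follows the idea that convergence of the
specific entropy implies local equilibrium; compare \cite{Kos}. Fix $t\le T$, and let $Y^N$
be given by Lemma \ref{lem.rev} with $G$ from Step 1. Since
$\Ex_\nu[f_t(\omega_t)\exp(Y^N)]=1$, the entropy inequality yields
$$
  H(\mu_t^N|\nu)+\Ex Y^N\le H(\mu^N|\nu).
$$
We divide by $N^d$ and let $N\to\infty$ and then $R\to\infty$. By (H3), \eqref{4.I}, and the
entropy balance of the classical solution,
$$
  \limsup_{N\to\infty}N^{-d}H(\mu_t^N|\nu)\le\int_{\T^d}h(U^0)dz-\cI^t_G(\bar U)
  =\int_{\T^d}h(\bar U(t))dz.
$$
On the other hand, by \eqref{1.gibbs},
$$
  N^{-d}H(\mu_t^N|\nu_{\bar p(t)})=N^{-d}H(\mu_t^N|\nu)-\Ex\langle U^N(t),\bar p(t)\rangle
  +N^{-d}\sum_x\Phi(\bar p(t,x/N)).
$$
The last two terms together converge to $-\int h(\bar U(t))dz$, by Step 2 and bounded
convergence. Hence the nonnegative left-hand side tends to zero, and the proof of
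Theorem \ref{thm.2} is complete.


\end{document}
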